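# The Age of Incorrect Information on a Shared Channel: A Constant-Factor Scheduling Policy for Many Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study the Age of Incorrect Information (AoII) of $N$ heterogeneous Markov sources that share one unreliable channel. For the ordinary Age of Information, simple schedulers are within a factor two of the optimum. To our knowledge, no comparable guarantee exists for the AoII. We give a policy, computed from a linear program of polynomial size, whose weighted average AoII is within a constant factor of the optimum over all causal policies. The factor depends only on the ratio of the best to the worst channel success probability. It does not depend on the number of sources, their weights, their dynamics, or the load. The proof rests on a new lower bound that accounts for the backlog of errors in every subset of sources. We then show that the usual Lagrangian approach cannot give such a result. Even on perfect channels, its lower bound can be loose by a factor of order $N$, and Whittle's index policy has an unbounded approximation ratio.

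## I. Introduction

A base station that reports many physical processes to remote monitors can usually send only one update at a time. The Age of Information (**AoI**) [1] judges its schedule by the time elapsed since each delivered update was generated. The Age of Incorrect Information (**AoII**), proposed by Maatouk, Kriouile, Assaad and Ephremides [2], charges nothing while a monitor is right and charges the duration of the current error otherwise. For one source with a power budget, they proved that the transmitter should let each error age up to a threshold before acting. They left the multi-user case for future work.

Multi-user scheduling is well understood for the AoI. Kadota et al. [3] showed that a stationary randomized policy is within a factor two of the optimum, and asymptotic optimality results for Whittle's index policy [4] followed in [5], [6]. For the AoII, Chen and Ephremides [7] derived index policies and compared them numerically with a Lagrangian lower bound. Index policies have also been proposed for schedulers that do not observe the sources [8], [9], and the single-source theory has been extended to general Markov chains [10]. These works give no constant-factor guarantee. The factor-two theorem of Guha, Munagala and Shi for a class of restless bandits [11] concerns reward maximization and does not bound the ratio of costs.

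This raises a basic question: can an efficient scheduler keep the AoII within a constant factor of the optimum, however many sources there are? The guarantees in [3] and [11] compare a policy with a relaxation in which the channel constraint holds only on average. For the AoII, that relaxation misses the main cost. Errors appear at random times and must queue for the channel. Their arrival rate also depends on the schedule, since a monitor that is already wrong cannot become wrong again.

We answer the question for channels of comparable quality, using the central idea of [2]: letting an error age saves transmissions. In [2], the saving meets a power budget. Here it creates the spare capacity that the queue of errors needs. Our contributions are the following.

- We prove a lower bound on the AoII of every causal policy. It is a convex program in which each subset of sources must have either spare capacity or a large backlog.
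- We turn any feasible point of this program into a policy whose AoII is within a constant factor of the value of that point.
- We compute a suitable point by linear programming. The resulting approximation factor is polynomial in the ratio of channel success probabilities, and is an absolute constant when these are equal.
- We determine the order of the optimal AoII of identical sources around the critical load. We also prove that the Lagrangian bound and Whittle's index policy can each be off by an unbounded factor.

Several tools come from queueing theory. Constraints indexed by subsets of classes go back to Coffman and Mitrani [12]. Our service order is Kleinrock's delay-dependent discipline [13], a case of the generalized $c\mu$ rule that Van Mieghem [14] proved optimal in heavy traffic for exogenous arrivals. We describe its state as Stanford, Taylor and Ziedins do [15], and we integrate work over priority levels in the spirit of [16].

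Section II presents the model and the main theorem. Section III gives the lower bound and Section IV the policy. Section V compares our results with the Lagrangian framework, and Section VI concludes. The longer proofs are in the appendices.

## II. System Overview

### A. System Model

We take $N$ independent copies of the link in [2], each with its own parameters. Source $i$ is a Markov chain with $d_i\ge2$ states. In each slot, it keeps its value with probability $1-\alpha_i$ and moves to each other value with probability $\beta_i=\alpha_i/(d_i-1)$. As in [2], we assume $0<\beta_i<1-\alpha_i$, since transmissions are useless otherwise.

The scheduler observes the sources and sends a fresh sample of at most one of them per slot. We write $\psi_i(t)=1$ if it picks source $i$ in slot $t$. The sample is delivered at the end of the slot with probability $p_i>0$, independently of everything else, and feedback is immediate. Each monitor displays the last sample it received. We define

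$$
\gamma_i=\alpha_i+\beta_i,\qquad \delta_i=p_i(1-\gamma_i),\qquad \mu_i=\beta_i+\delta_i,
$$

$$
s=\frac1{\max_i p_i},\qquad R=\frac{\max_i p_i}{\min_i p_i}.
$$

We will often use the relations $\beta_i\le\alpha_i$, $\ 1/\delta_i\ge s$, and $\delta_i\le p_i(1-\alpha_i)\le\mu_i\le1-\alpha_i$.

### B. Penalty Dynamics

Let $S_i(t)$ be the AoII of source $i$, that is, the time since its monitor was last correct. We take $S_i(0)=0$. The dynamics derived in [2] can be generated by independent coins as follows.

- If $S_i(t)=0$, then $S_i(t+1)=1$ when a *move coin* of bias $\alpha_i$ succeeds. Otherwise $S_i(t+1)=0$.
- If $S_i(t)>0$ and a sample is delivered, then $S_i(t+1)=0$ when a *validity coin* of bias $1-\alpha_i$ succeeds.
- If $S_i(t)>0$ and nothing is delivered, then $S_i(t+1)=0$ when a *return coin* of bias $\beta_i$ succeeds.

In the last two cases, a failure gives $S_i(t+1)=S_i(t)+1$. The scheduler sees the coins that are used and may draw the unused ones itself. We call a delivery with a successful validity coin a *hit*. A hit ends any error in progress.

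With $Z_i(t)=\mathbf 1\{S_i(t)>0\}$, we obtain

$$
\mathbb E[Z_i(t+1)-Z_i(t)\mid\text{past},\psi(t)]=\alpha_i-\gamma_iZ_i(t)-\delta_i\psi_i(t)Z_i(t).\tag{1}
$$

### C. Problem Formulation

Given weights $w_i>0$, the cost of a causal, possibly randomized policy $\phi$ is

$$
\overline C(\phi)=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\sum_{i=1}^N w_i\,\mathbb E S_i(t).
$$

Let $C^*=\inf_\phi\overline C(\phi)$. Our main result is the following.

**Theorem 1.** *There are absolute constants $K_0,k_0$ such that every instance admits a policy $\phi$ with*

$$
\overline C(\phi)\le K_0R^{k_0}\,C^*,
$$

*whose parameters are explicit functions of the solution of a linear program of polynomial size. The policy uses $O(N)$ real-number operations and random draws per slot on average.*

The proof occupies the next two sections.

## III. Proposed Lower Bound

### A. Single-Source Trade-off

We describe source $i$ by the fraction $x$ of time during which its monitor is wrong. Define

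$$
x_i^-=\frac{\alpha_i}{\alpha_i+\mu_i},\quad x_i^+=\frac{\alpha_i}{\gamma_i},\quad \rho_i(x)=\frac{\alpha_i-\gamma_ix}{\delta_i},\quad F_i(x)=\frac{x^2}{\alpha_i(1-x)}.
$$

The values $F_i(x_i^-)$ and $F_i(x_i^+)$ are the average AoII of always updating and of never updating, respectively [2, Theorem 1].

For a given policy, choose a sequence of horizons along which the time averages of $\mathbb EZ_i$, $\mathbb E\psi_iZ_i$ and $\mathbb ES_i$ converge for all $i$. We denote the limits by $\langle\cdot\rangle$.

**Lemma 1.** *Let $\bar x_i=\langle Z_i\rangle$. Then $\bar x_i\in[x_i^-,x_i^+]$ and*

$$
\langle\psi_iZ_i\rangle=\rho_i(\bar x_i),\qquad \sum_i\rho_i(\bar x_i)\le1,\qquad \langle S_i\rangle\ge\tfrac12F_i(\bar x_i).
$$

*Proof:* See Appendix A. ∎

### B. Structural Results

Lemma 1 uses the channel constraint only on average. We now strengthen it. For a set $J$ of sources, write $x(J)=\sum_{i\in J}x_i$ and $\rho(J)=\sum_{i\in J}\rho_i(x_i)$. For $0<c\le1$, let $P(c)$ be the value of

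$$
\begin{aligned}
\text{minimize}\quad&\sum_i w_iF_i(x_i)\quad\text{over }x_i\in[x_i^-,x_i^+],\\
\text{subject to}\quad&1-\rho(J)\ge\frac{c}{1+x(J)}\quad\text{for every }J.
\end{aligned}\tag{2}
$$

This program is convex, and $x=x^+$ is feasible. Its constraints say that a group of sources that leaves little spare capacity must have many wrong monitors on average.

**Theorem 2.** *With $c_R=10^{-8}R^{-3}$, we have $C^*\ge P(c_R)/16$.*

*Proof:* See Appendix B. ∎

## IV. Proposed Scheduling Policy

Fix $c\in(0,1]$ and a feasible point $x$ of (2). Put $\mathcal F=\sum_iw_iF_i(x_i)$ and $m=s/2$. From now on, $a\lesssim b$ means that $a\le Kb$, where $K$ is bounded by a universal polynomial in $R$ and $1/c$.

The mean error duration corresponding to $x_i$ is

$$
L_i=\frac{x_i}{\alpha_i(1-x_i)}\in\Big[\frac1{\mu_i},\frac1{\beta_i}\Big].
$$

In terms of it,

$$
x_i=\frac{\alpha_iL_i}{1+\alpha_iL_i},\qquad F_i(x_i)=x_iL_i,\qquad \rho_i(x_i)=\frac{x_i(1-\beta_iL_i)}{\delta_iL_i}.\tag{3}
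$$

The policy $\phi_x$ lets the sources issue tokens and serves these through a simulated queue.

### A. Token Generation

We distinguish three types of sources.

*1) Silent sources* ($\beta_iL_i>1/2$). These are never scheduled.

*2) Change-driven sources* ($\alpha_iL_i\le1/16$). Set

$$
\nu_i=-\ln(1-\alpha_i),\qquad \eta_i=4\alpha_iL_i\le\tfrac14,\qquad h_i=p_i(1-\alpha_i),
$$

and define the holding time $n_i$ by $e^{-\nu_in_i}=1-2\eta_i$. The scheduler maintains a Poisson process of rate $\nu_i$ on $(-n_i,\infty)$ that has a point in $(t,t+1]$ exactly when the move coin of slot $t\ge0$ succeeds. It draws the points of each slot conditionally on that coin, and draws the points before time $0$ freely.

A point $y$ issues a token at time $y+n_i$. The token is *skipped* if another point lies in $(y,y+n_i]$, which has probability $2\eta_i$. Serving an unskipped token means transmitting source $i$ until a hit occurs. The holding time plays the role of the threshold in [2]: by waiting, one update can cover several changes.

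*3) Clock-driven sources* (all others). Set $\nu_i=p_i\rho_i(x_i)$, $\eta_i=0$ and $h_i=p_i$. Tokens come from an independent Poisson clock of rate $\nu_i$ and are never skipped. Serving a token means transmitting source $i$ until a delivery occurs.

The number $A$ of slots needed to serve a token is geometric with parameter $h_i$. For a skipped token, the scheduler draws $A$ itself. Each service uses fresh coins, so we may regard these numbers as independent labels attached to the tokens in advance.

### B. Token Service

For the non-silent sources, define

$$
u_i^0=\frac{\nu_i(1-\eta_i)}{h_i},\quad \zeta=\frac{1-\sum_ju_j^0}{2},\quad u_i=(1+\zeta)u_i^0,\quad v_i=\frac{w_iF_i(x_i)}{u_iL_i^2}.
$$

The policy works in rounds. Round $k$ starts at a virtual time $T_k$ and at an integer real time $t_k\ge T_k$, with $T_1=t_1=0$.

1. Among the unchosen tokens issued by time $T_k$, choose the one with the largest *priority* $v_i(T_k-a)$, where $i$ is its source and $a$ its issue time.
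2. If it is not skipped, serve it and set $D_k=A$. If it is skipped, set $D_k=0$. In both cases, set $\sigma_k=(1+\zeta)(1-\eta_i)A$.
3. If there was no token to choose, take a *vacation*: set $D_k=0$ and $\sigma_k=m$.
4. Set $T_{k+1}=T_k+\sigma_k$ and $t_{k+1}=\max\{t_k+D_k,\lceil T_{k+1}\rceil\}$.

Since $t_k\ge T_k$, the policy is causal.

The virtual clock spreads the saving from skipped tokens over all tokens. In virtual time we therefore have a queue with Poisson arrivals and independent service times, in which source $i$ has load $u_i$.

### C. Structural Results

We first record the properties of the parameters. For a set $J$ of non-silent sources, let $u(J)=\sum_{i\in J}u_i$ and $b(J)=\sum_{i\in J}u_iL_i$.

**Lemma 2.** *The following hold for the non-silent sources.*

*(a) $L_i\ge m$, $\ s\le1/h_i\le2Rs$, and $u_iL_i\ge mx_i$.*

*(b) $0<\zeta\le1/2$ and $\sum_i\nu_i\eta_i\le10\zeta/s$.*

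*(c) $u(J)<1$ for every $J$. If $u(J)\ge1/2$, then $m/(1-u(J))\le6b(J)/c$.*

*Proof:* See Appendix C. ∎

Next, we bound the waiting times in the virtual queue. If token $e$ is issued at time $a_e$ and chosen in round $k$, put $W_e=T_k-a_e$. Put $W_e=\infty$ if it is never chosen.

**Proposition 1.** *For every $T>0$,*

$$
\mathbb E\sum_iv_i\sum_{e\text{ of }i:\ a_e\le T}\min\{W_e,T-a_e\}^2\ \lesssim\ \mathcal F\,(T/s+1).
$$

*Proof:* See Appendix D. ∎

We also need the real clock to stay close to the virtual one. Let $B_1=0$ and $B_{k+1}=(B_k+D_k-\sigma_k)^+$. Induction on step 4 gives

$$
t_k-T_k\le1+B_k.\tag{4}
$$

For $a>0$, let $k(a)$ be the round with $T_{k(a)}<a\le T_{k(a)+1}$.

**Proposition 2.** *For every $T>0$,*

$$
\int_0^T\mathbb E\big(B_{k(a)}+\sigma_{k(a)}\big)^2\,da\ \lesssim\ s^2(T+s).
$$

*Proof:* See Appendix E. ∎

Together, these propositions control the duration of the errors.

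**Theorem 3.** *For every feasible point $x$ of (2), we have $\overline C(\phi_x)\lesssim\sum_iw_iF_i(x_i)$.*

*Proof:* See Appendix F. ∎

By Theorems 2 and 3, the value $P(c_R)$ determines $C^*$ up to a factor polynomial in $R$.

### D. Algorithm Implementation

Take $c=c_R$. We replace the $2^N$ constraints of (2) by

$$
\sum_i\big(\rho_i(x_i)-cy^2x_i\big)^+\le1-c(2y-y^2),\qquad y=2^{-j},\quad 0\le j\le\lceil\log_2(N+1)\rceil.\tag{5}
$$

We also replace $F_i$ by its linear interpolation $\hat F_i$ through the points where $L_i=2^j/\mu_i$, $j\ge0$, together with the endpoint $x_i^+$.

> **Algorithm 1**
> 1. Minimize $\sum_iw_i\hat F_i(x_i)$ over $x_i\in[x_i^-,x_i^+]$, subject to (5).
> 2. Run the policy $\phi_x$.

*Proof of Theorem 1:* For rational data, step 1 is a linear program of polynomial size. The function $F_i$ is convex and increasing, and it grows by a factor of at most $4$ when $L_i$ doubles. Hence $F_i\le\hat F_i\le4F_i$.

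Constraint (5) states that $1-\rho(J)\ge c(2y-y^2z)$ for every $J$, where $z=1+x(J)$. We always have $2y-y^2z\le1/z$. At the grid point with $1/2<yz\le1$, we also have $2y-y^2z\ge3/(4z)$. Thus every feasible point of (2) satisfies (5), and every solution of (5) is feasible for (2) with constant $3c_R/4$.

The computed point therefore has $\mathcal F\le4P(c_R)\le64C^*$ by Theorem 2, and Theorem 3 gives the guarantee. Finally, $\sigma_k\ge1/2$, so there are at most two rounds per slot on average. Each round compares at most $N$ tokens, namely the oldest of each source. ∎

## V. Comparison with the Lagrangian Framework

In this section, all sources are binary and all channels are perfect. Thus $\beta_i=\alpha_i$, $\delta_i=1-2\alpha_i$, $[x_i^-,x_i^+]=[\alpha_i,1/2]$ and $R=1$. All implied constants are absolute.

### A. Identical Sources

**Corollary 1.** *Consider $N$ identical sources of unit weight whose load $\Lambda=N\alpha/(1-2\alpha)$ lies in $[1/2,2]$. Then*

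$$
C^*=\begin{cases}\Theta\big(\min\{(1-\Lambda)^{-2},N\}\big),&\Lambda\le1,\\[2pt] \Theta\big(N+N^2(\Lambda-1)^2\big),&\Lambda\ge1.\end{cases}
$$

*Proof:* See Appendix G. ∎

The total AoII is thus bounded below the critical load, linear in $N$ at it, and quadratic above it.

At $\Lambda=1$, updating every wrong monitor at once uses $N\alpha\le1$ transmissions per slot on average and costs $N\alpha/(1-\alpha)\le1$. This is allowed in the Lagrangian relaxation. Its value is therefore at most $1$, whereas $C^*=\Theta(N)$.

### B. Whittle's Index Policy

Let $C_i(n)$ and $A_i(n)$ be the average AoII and the transmission rate of source $i$ alone under threshold $n$. The intersection points

$$
\lambda_i(n)=\frac{C_i(n+1)-C_i(n)}{A_i(n)-A_i(n+1)}
$$

start at $\lambda_i(0)=0$ and increase with $n$ [2, Proposition 4]. Whittle's policy schedules the source with the largest value of $w_i\lambda_i(S_i(t))$. We break ties by source label.

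**Proposition 3.** *For every $\varepsilon\in(0,1/32]$, there is an instance with $C^*=O(\varepsilon)$ on which Whittle's policy costs $\Omega(1/\varepsilon)$.*

*Proof:* See Appendix H. ∎

The index of a slowly changing source is very large, because postponing its update saves almost no transmissions. Many such sources can then block an important one, even when their weights are small.

## VI. Conclusion and Future Work

We have characterized the optimal AoII of many sources on one channel by a convex program, up to a factor that depends only on the spread $R$ of the channel qualities. We have also given an efficient policy that meets this bound, and shown that neither the Lagrangian bound nor Whittle's policy has such a guarantee.

Our constants are very large and have not been optimized, so the result concerns scaling and does not predict performance in small networks. Whether the dependence on $R$ can be removed remains open. Other directions include several parallel channels, asymmetric sources, and schedulers that do not observe the sources.

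## Appendix A: Proof of Lemma 1

Since $\mathbb ES_i(t)\le1/\beta_i$, a suitable sequence of horizons exists. Averaging (1) gives $\langle\psi_iZ_i\rangle=\rho_i(\bar x_i)$. The inequalities $0\le\psi_iZ_i\le Z_i$ give the range of $\bar x_i$, and $\sum_i\psi_i\le1$ gives the bound on the total rate.

The event $S_i(t)=k\ge1$ requires $S_i(t-k+1)=1$. Hence each positive value of $S_i$ has limiting frequency at most $f=\alpha_i(1-\bar x_i)$, and the frequency of $S_i>k$ is at least $\bar x_i-kf$. By Fatou's lemma,

$$
\langle S_i\rangle\ge\sum_{k\ge0}(\bar x_i-kf)^+\ge\frac{\bar x_i^2}{2f}=\tfrac12F_i(\bar x_i).
$$

## Appendix B: Proof of Theorem 2

Fix a policy, take $\bar x$ from Lemma 1, and set

$$
x_i=\min\{2\bar x_i,\ (\bar x_i+x_i^+)/2\}\in[x_i^-,x_i^+].
$$

Then $1-x_i\ge(1-\bar x_i)/2$, so $F_i(x_i)\le8F_i(\bar x_i)\le16\langle S_i\rangle$. It suffices to show that $x$ is feasible for (2) with $c=c_R$.

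*1) Reduction.* Call $i$ *accurate* if $\bar x_i\le x_i^+/3$. Accurate sources have $x_i=2\bar x_i$, and the others have $\rho_i(x_i)=\rho_i(\bar x_i)/2$. Let $J'$ be any set and $J$ its accurate part. By Lemma 1,

$$
\sum_{i\in J'\setminus J}\rho_i(\bar x_i)\le1-\sum_{i\in J}\rho_i(\bar x_i)\le1-\rho(J).
$$

Consequently,

$$
1-\rho(J')\ge\tfrac12\big(1-\rho(J)\big).\tag{6}
$$

For $i\in J$, we have $\alpha_i\le x_i^-\le\bar x_i\le1/3$. Hence $\gamma_i\le2/3$ and $s\le1/\delta_i\le3Rs$. Also $\rho_i(\bar x_i)\ge2\alpha_i/(3\delta_i)$, so

$$
\Lambda:=\sum_{i\in J}\alpha_i/\delta_i\le3/2.
$$

If $\Lambda\le1/2$, then (6) gives $1-\rho(J')\ge1/4$, which is enough. Assume from now on that $\Lambda>1/2$.

*2) Balance over a window.* Fix an integer $\ell\ge2Rs$. Consider the slots $t,\dots,t+\ell-1$, where $t$ is uniform over the horizon and independent of the system. Let $M$ be the sum, over these slots, of the martingale increments of $\sum_{i\in J}Z_i/\delta_i$. Then $\mathbb EM=0$. Define

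$$
Y=\sum_{i\in J}\frac1{\delta_i}\Big(Z_i(t+\ell)+\gamma_i\sum_{t'=t}^{t+\ell-1}Z_i(t')\Big),\qquad q=(1-\Lambda)\ell.
$$

Summing (1) and using $\sum_i\psi_i\le1$ gives $Y\ge M-q$. Since $Y\ge0$,

$$
2\,\mathbb EY+q\ \ge\ 2\,\mathbb E(M-q)^++q\ =\ \mathbb E|M-q|\ \ge\ \tfrac12\mathbb E|M|.\tag{7}
$$

The last step uses $|q|\le\mathbb E|M-q|$.

*3) Size of the fluctuations.* Given the past and the action, the increments of the different sources are independent. That of source $i$ is at most $3Rs$ in absolute value, and its variance lies between

$$
\frac{\alpha_i(1-\alpha_i)(1-Z_i)}{\delta_i^2}\quad\text{and}\quad\frac{\alpha_i+\delta_i\psi_i}{\delta_i^2}.
$$

The lower estimate gives $\mathbb EM^2\ge\frac49s\Lambda\ell-o(1)\ge\frac29s\ell$ for all large horizons in our sequence.

By the upper estimate, the total conditional variance of $M$ is at most $V=8Rs\ell$. We have $3Rs\le\sqrt V$, and $e^z\le1+z+z^2$ for $|z|\le1$. Successive conditioning therefore gives $\mathbb E\cosh(M/\sqrt V)\le e$, and so $\mathbb EM^4\le42V^2$. By Hölder's inequality,

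$$
\mathbb E|M|\ge\frac{(\mathbb EM^2)^{3/2}}{(\mathbb EM^4)^{1/2}}\ge\frac{\sqrt{s\ell}}{500R}.
$$

*4) Choice of the window.* As the horizon grows, the left side of (7) tends to $\ell(1-\rho(J))+\sum_{i\in J}x_i/\delta_i$. With $y=\sqrt{s/\ell}$, we obtain

$$
1-\rho(J)\ge\frac{y}{1000R}-3Ry^2x(J).
$$

Take $y_0=[6000R^2(1+x(J))]^{-1}$ and $\ell=\lceil s/y_0^2\rceil$. Then $y_0/2\le y\le y_0$, so

$$
1-\rho(J)\ge\frac{y}{2000R}\ge\frac1{2.4\cdot10^7R^3(1+x(J))}.
$$

Combining this with (6) and $x(J)\le x(J')$ proves feasibility.

## Appendix C: Proof of Lemma 2

We begin with (b). Clock-driven sources have $u_i^0=\rho_i(x_i)$. For a change-driven source, the inequalities $\nu_i\le\alpha_i/(1-\alpha_i)$, $h_i\ge\delta_i$, $L_i\ge1$ and $\beta_i\le\alpha_i$ give

$$
u_i^0\le\frac{\alpha_i}{\delta_i}\cdot\frac{1-4\alpha_iL_i}{1-\alpha_i}\le\frac{\alpha_i}{\delta_i}(1-3\alpha_iL_i),\qquad \rho_i(x_i)\ge\frac{\alpha_i}{\delta_i}(1-2\alpha_iL_i).
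$$

Hence $\rho_i(x_i)-u_i^0\ge s\alpha_i^2L_i\ge s\nu_i\eta_i/5$. Since $\sum_i\rho_i(x_i)<1$, part (b) follows.

For (a), a non-silent source satisfies $(\beta_i+\delta_i)L_i\ge1$. Therefore

$$
\beta_iL_i\le\tfrac12\le\delta_iL_i,\tag{8}
$$

and $L_i\ge m$. The bounds on $h_i$ follow from its definition. For a clock-driven source, (3) gives $u_iL_i\ge x_i/(2\delta_i)\ge mx_i$. For a change-driven source, $u_iL_i\ge\frac34s\alpha_iL_i\ge mx_i$.

For (c), the definition of $\zeta$ and the constraints of (2) give

$$
1-u(J)\ge\frac12\Big(1-\sum_{i\in J}u_i^0\Big)\ge\frac{c}{2(1+x(J))}.
$$

If $u(J)\ge1/2$, then (a) gives $m\le2b(J)$ and $m\,x(J)\le b(J)$. The claim follows.

## Appendix D: Proof of Proposition 1

This appendix concerns only the virtual queue.

*1) Equalizing the means.* A token of source $i$ has mean virtual duration $u_i/\nu_i\ge m$. Add an independent Poisson stream of tokens of duration zero, so that source $i$ has total rate $u_i/m$. This changes neither the vacations nor the times at which the original tokens are chosen. In this appendix, we count the added tokens as rounds.

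The duration $\sigma$ of every round now has conditional mean $m$, and $\mathbb E\sigma^j\lesssim m^j$ for $j\le4$. By the Paley–Zygmund inequality, $\mathbb E\min\{\sigma,m\}\gtrsim m$. Let $K_T$ be the number of rounds with $T_k\le T$. Since $\sum_{k\le K_T}\min\{\sigma_k,m\}\le T+m$,

$$
\mathbb EK_T\lesssim T/s+1.\tag{9}
$$

*2) State of the queue.* Let $\mathcal H_k$ record the sources, issue times and virtual durations of the tokens chosen before round $k$, along with the vacations. Let $I_k$ be the priority chosen in round $k$, with $I_k=0$ for a vacation. Define

$$
\tau_i^1=0,\qquad \tau_i^{k+1}=\min\{\tau_i^k,\ I_k/v_i\}+\sigma_k.
$$

Given $\mathcal H_k$, the unchosen tokens form independent Poisson processes of rates $u_i/m$ on $(T_k-\tau_i^k,\infty)$, with fresh labels, as in [15]. This follows by induction. A round scans the priorities downwards and stops at the first token. By the strong Markov property, it reveals nothing about lower priorities or later arrivals.

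For a level $\theta>0$, put

$$
\Phi_k(\theta)=\sum_iu_i(\tau_i^k-\theta/v_i)^+.
$$

Then $\Pr(I_k\le\theta\mid\mathcal H_k)=e^{-\Phi_k(\theta)/m}$.

*3) Drift at one level.* Fix $k$ and $\theta$, and condition on $\mathcal H_k$. Write $\Phi=\Phi_k(\theta)$, $\Phi'=\Phi_{k+1}(\theta)$ and $\sigma=\sigma_k$. Let $J=\{i:v_i\tau_i^{k+1}>\theta\}$ and $\epsilon=1-u(J)$. The recursion gives

$$
\Phi'=\Phi-\xi+g,\qquad \xi=\min\{\Phi,\Phi_k(I_k)\},\qquad 0\le g\le\sigma u(J).
$$

The variable $\xi$ is an exponential of mean $m$ capped at $\Phi$. Thus $\mathbb E\xi=m(1-e^{-\Phi/m})\ge\frac12\min\{\Phi,m\}$ and $\mathbb E\xi^2\le2m^2$. It follows that

$$
\min\{\Phi,m\}\le2\,\mathbb E[\Phi-\Phi']+2\,\mathbb E[\sigma u(J)].\tag{10}
$$

The increment $\Delta=\Phi'-\Phi$ also satisfies

$$
\mathbb E\Delta\le me^{-\Phi/m}-\mathbb E[\sigma\epsilon],\qquad \Delta^2\le\xi^2+\sigma^2,\qquad \Delta^3\le\sigma^3u(J).
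$$

Choose a constant $K\lesssim1$ with $K/2\ge3+\mathbb E\sigma^2/m^2$ in every round. Expanding $(\Phi+\Delta)^3$ and using $\Phi e^{-\Phi/m}\le m$, we get

$$
\Phi^2\,\mathbb E[\sigma\epsilon]\le\tfrac13\mathbb E[\Phi^3-\Phi'^3]+\tfrac K2m^2\Phi+\tfrac13\mathbb E[\sigma^3u(J)].\tag{11}
$$

The constraints of (2) enter through the inequality

$$
\Phi\le\frac{\epsilon\Phi^2}{Km}+\frac{6K}{c}\,b(J)+2K\min\{\Phi,m\},\tag{12}
$$

which holds for every outcome. If $\epsilon\Phi\ge Km$, the first term suffices. Otherwise $\Phi<Km/\epsilon$. In that case, the second term suffices when $u(J)\ge1/2$, by Lemma 2(c), and the third suffices when $u(J)<1/2$.

Multiply (12) by $\sigma$, take expectations, and substitute (10) and (11). Put $\Psi(z)=z^3/(3Km)+4Kmz$. Since $m\,u(J)\le b(J)$, there is a constant $K'\lesssim1$ such that

$$
\tfrac m2\Phi\le\mathbb E[\Psi(\Phi)-\Psi(\Phi')]+K'\,\mathbb E\big[(\sigma+\sigma^3/m^2)\,b(J)\big].\tag{13}
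$$

*4) Integration over the levels.* Let $Q_k=\sum_iv_iu_i(\tau_i^k)^2$ and $U_k=\int_0^\infty\Psi(\Phi_k(\theta))\,d\theta$. We have

$$
\int_0^\infty\Phi_k(\theta)\,d\theta=\frac{Q_k}2,\qquad \int_0^\infty b(J)\,d\theta=\sum_iv_iu_iL_i\tau_i^{k+1}.
$$

Now use $\tau_i^{k+1}\le\tau_i^k+\sigma$, $L_i\ge m$ and $\sum_iv_iu_iL_i^2\le\mathcal F$. By the Cauchy–Schwarz inequality, the integral of the last term in (13) is $\lesssim m(\sqrt{Q_k\mathcal F}+\mathcal F)$. Absorbing the square root into the left side gives

$$
\tfrac m8Q_k\le\mathbb E[U_k-U_{k+1}\mid\mathcal H_k]+K''m\mathcal F,\qquad K''\lesssim1.
$$

The event $k\le K_T$ belongs to $\mathcal H_k$, and $U_1=0\le U_k$. Summing over $k\le\min\{K_T,n\}$ and letting $n\to\infty$ yields

$$
\mathbb E\sum_{k\le K_T}Q_k\lesssim\mathcal F\,\mathbb EK_T.\tag{14}
$$

*5) Waiting times.* Let $\Gamma(T)$ be the random sum in the proposition, with the added tokens included. It is nondecreasing in $T$. During round $k$, only tokens that remain unchosen contribute to its growth. Such a token, of age $y$ at time $T_{k+1}$, contributes at most $2v_i\sigma_ky$. By step 2,

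$$
\mathbb E[\Gamma(T_{k+1})-\Gamma(T_k)\mid\mathcal H_{k+1}]\le\frac{\sigma_k}m\sum_iv_iu_i(\tau_i^k+\sigma_k)^2.
$$

Given $\mathcal H_k$, the right side has expectation $\lesssim Q_k+\mathcal F$. Summing over $k\le K_T$ and applying (9) and (14) completes the proof.

## Appendix E: Proof of Proposition 2

We return to the original rounds, for which (9) still holds. Let $\mathcal G_k$ record the past rounds and, for each source, the issue time of its first unchosen token, even if that time lies in the future.

The tokens of a source are chosen in order. Hence $\mathcal G_k$ determines $B_k$, $T_k$ and the choice made in round $k$. The label of the chosen token and the gap to its successor are fresh and independent. Let $\eta^{(k)}$ be the parameter $\eta_i$ of its source, or $0$ for a vacation. Given $\mathcal G_k$, the token is skipped with probability $2\eta^{(k)}$.

Write $\eta=\eta^{(k)}$. If a token is chosen, put

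$$
\Delta=D_k-\sigma_k=A\big(\mathbf 1\{\text{not skipped}\}-(1+\zeta)(1-\eta)\big).
$$

For a vacation, put $\Delta=-\zeta s\ge-m$. In both cases $B_{k+1}\le(B_k+\Delta)^+$. The bracket above has mean $-\eta-\zeta(1-\eta)$. Its absolute value is at most $\eta+\zeta$ for an unskipped token and at most $3/2$ for a skipped one. Therefore, in both cases,

$$
\mathbb E[\Delta\mid\mathcal G_k]\le-\tfrac s2(\eta+\zeta),\qquad \mathbb E[|\Delta|^j\mid\mathcal G_k]\lesssim s^j(\eta+\zeta)\quad(j=2,3).
$$

For $B\ge0$, we have $((B+\Delta)^+)^3\le B^3+3B^2\Delta+3B\Delta^2+|\Delta|^3$. Hence, for some $K\lesssim1$,

$$
\mathbb E[B_{k+1}^3-B_k^3\mid\mathcal G_k]\le(\eta+\zeta)(-sB_k^2+Ks^3)\le-\zeta sB_k^2+Ks^3(\eta+\zeta).
$$

Every token chosen by virtual time $T$ was issued by time $T$. Lemma 2(b) thus gives $\mathbb E\sum_{k\le K_T}\eta^{(k)}\le10\zeta T/s$. Summing the drift inequality as in Appendix D and dividing by $\zeta s$, we obtain

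$$
\mathbb E\sum_{k\le K_T}B_k^2\lesssim s^2(T/s+1).
$$

The integral in the proposition is at most $\mathbb E\sum_{k\le K_T}\sigma_k(B_k+\sigma_k)^2$. Conditioning on $\mathcal G_k$ shows that this is $\lesssim s^2(T+s)$.

## Appendix F: Proof of Theorem 3

Write $F_i=F_i(x_i)$. A silent source has average AoII $F_i(x_i^+)\le4F_i$, because $1/\beta_i<2L_i$. We turn to the other sources.

*1) Useful tokens.* Call a token *useful* if it is served and its service ends with a hit. For a change-driven source, these are the unskipped tokens, and we put $\pi_i=1$. For a clock-driven source, each token is useful with probability $\pi_i=1-\alpha_i$, independently of all issue times and durations. In both cases, $r_i=\pi_i\nu_i$ satisfies

$$
r_iL_i^2\le2F_i.\tag{15}
$$

For change-driven sources, this follows from $\nu_i\le\frac{16}{15}\alpha_i$ and $F_i\ge\frac{16}{17}\alpha_iL_i^2$. For clock-driven sources, (8) gives $\delta_i\le p_i(1-\alpha_i)\le\mu_i\le2\delta_i$. Then (3) gives $x_i/(2L_i)\le r_i\le2x_i/L_i$.

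*2) Assigning errors to tokens.* An error that occupies slots $t+1,\dots,t+\ell$ corresponds to the interval $[t+1,t+\ell+1)$. It contributes $\ell(\ell+1)/2\le\ell^2$ to the total AoII. We assign it to a useful token $e$ whose service starts no earlier than $t+1$. The error is then over by the real time $f_e$ at which that service ends. We also define a lead time $G_e$ such that all errors assigned to $e$ lie in $[a_e-G_e,f_e]$.

- *Change-driven sources.* Split the Poisson points into maximal clusters whose consecutive gaps are at most $n_i$. The error is caused by a point in $(t,t+1]$. Assign it to the token of the last point of that cluster, which is not skipped. Let $a_e-G_e$ be the first point of the cluster. Then $G_e$ is at most $n_i$ times the cluster size. This size is geometric with second moment at most $6$, and $n_i\le4\eta_i/\alpha_i=16L_i$. The expected sum of $G_e^2$ over clusters starting before $T$ is at most $6\nu_in_i^2(T+n_i)$.
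- *Clock-driven sources.* Assign the error to the first useful token issued after $t+1$. Let $G_e$ be the time since the previous useful token, or since time $0$. By Wald's identity, the expected sum of $G_e^2$ over gaps starting before $T$ is $2(r_iT+1)/r_i^2$. Here $1/r_i\le2L_i/x_i\lesssim F_i$, because $x_i\ge1/17$.

In both cases, with $O(1)$ denoting terms bounded in $T$,

$$
\mathbb E\sum_{e:\ a_e-G_e<T}G_e^2\lesssim F_iT+O(1).\tag{16}
$$

*3) Completion times.* Suppose that $e$ has label $A_e$ and is chosen in round $k$. Put $H(a)=B_{k(a)}+\sigma_{k(a)}$. Since $D_j\le2\sigma_j$, the variable $B_j$ grows by at most $\sigma_j$ in round $j$. Therefore $B_k\le H(a_e)+W_e$. By (4),

$$
f_e-a_e\le2W_e+A_e+1+H(a_e).
$$

The errors assigned to one token are disjoint. Cutting them at time $T$, we obtain

$$
\sum_{t<T}S_i(t)\lesssim\sum_{e:\ a_e-G_e<T}G_e^2+\sum_{e:\ a_e\le T}\Big(\min\{W_e,T-a_e\}^2+A_e^2+H(a_e)^2\Big),\tag{17}
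$$

where both sums run over the useful tokens of source $i$.

*4) Expectations.* The terms $A_e^2$ have expected sum $\lesssim r_is^2T$.

For the terms $H(a_e)^2$, we use the Mecke formula [17, Theorem 4.1]. For a labelled Poisson process $\Pi$ of rate $\nu$ and a measurable $f\ge0$, it states that

$$
\mathbb E\sum_{a\in\Pi}f(a,\Pi)=\nu\int\mathbb Ef(a,\Pi\cup\{a\})\,da,
$$

where the added point has an independent label. Adding a token at time $a$ changes neither the choices nor the virtual durations of the rounds that start before virtual time $a$. It can only turn an earlier token into a skipped one, which lowers a real duration. Hence it cannot increase $H(a)$. By Proposition 2, these terms have expected sum $\lesssim r_is^2(T+s)$. Moreover, $r_is^2\lesssim F_i$ by (15) and Lemma 2(a).

Finally, the expected sum of the waiting terms over useful tokens is at most $\pi_i$ times the expected sum over all tokens of source $i$. By (15),

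$$
w_i\pi_i\le\frac{2v_iu_i}{\nu_i}\lesssim sv_i.
$$

Proposition 1 therefore bounds their weighted total by a quantity $\lesssim\mathcal F(T+s)$.

Multiply (17) by $w_i$, sum over $i$, and use these estimates together with (16). Dividing by $T$ and letting $T\to\infty$ gives $\overline C(\phi_x)\lesssim\mathcal F$.

## Appendix G: Proof of Corollary 1

By Theorems 2 and 3, $C^*=\Theta(P(c))$ with $c=10^{-8}$. By convexity and symmetry, we may take all $x_i$ equal to $z/N$, where $z\in[N\alpha,N/2]$. Since $N\alpha=\Theta(1)$, the objective is $\Theta(z^2)$.

The product $(1-\rho(J))(1+x(J))$ is concave in $|J|$ and equals $1$ at $J=\emptyset$. Thus only the full set matters, and the constraint becomes

$$
\big(1-\Lambda+2\Lambda z/N\big)(1+z)\ge c.
$$

It always holds at $z=N/2$.

For $\Lambda\le1$, the left side is $\Theta((1-\Lambda)z+z^2/N)$. The least feasible $z$ is therefore $\Theta(\min\{(1-\Lambda)^{-1},\sqrt N\})$.

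For $\Lambda\ge1$, feasibility requires both $z\ge N(\Lambda-1)/(2\Lambda)$ and $z=\Omega(\sqrt N)$. Conversely, the inequality holds once $z\ge N(\Lambda-1)/(2\Lambda)+\sqrt N$. Squaring these estimates gives the result.

## Appendix H: Proof of Proposition 3

Source $0$ has weight $1$ and $\alpha_0=\varepsilon$. There are also $N$ identical *background* sources, of weight $\varepsilon^3$ and total load $N\alpha/(1-2\alpha)=1-2\varepsilon$. We take $N$ large in terms of $\varepsilon$.

*1) The optimum.* Set $x_0=\varepsilon$, so that $\rho_0(x_0)=\varepsilon$. Set $x_i=1/(\varepsilon N)$ for the background sources. If $J$ contains a fraction $y$ of them, then

$$
(1-\rho(J))(1+x(J))\ge\big(1-\varepsilon-y(1-2\varepsilon)\big)(1+y/\varepsilon).
$$

The right side is concave in $y$ and is at least $1/2$ at $y=0$ and $y=1$. The point is thus feasible with $c=1/2$, and its value is $O(\varepsilon)$. By Theorem 3, $C^*=O(\varepsilon)$.

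*2) The background indices.* Consider one background source under thresholds $1$ and $2$. The mean error durations are $1/\mu$ and $(1+\delta)/\mu$, so the error fractions satisfy $x^{(1)}<x^{(2)}$. Given $S>0$, the stationary probabilities of $S\ge k$, for $k\ge2$, are respectively

$$
(1-\mu)^{k-1}\quad\text{and}\quad\frac{1-\beta}{1+\delta}(1-\mu)^{k-2}.
$$

The second is the larger, so $C(2)-C(1)\ge x^{(2)}-x^{(1)}$. By Lemma 1, $A(1)-A(2)=(\gamma/\delta)(x^{(2)}-x^{(1)})$. Hence $\lambda(1)\ge\delta/\gamma\ge N/2$.

Let $n=\lfloor1/(16\varepsilon)\rfloor$, and take $N$ so large that $\varepsilon^3N/2>\lambda_0(n)$. Whenever $S_0\le n$, every wrong background source then has priority over source $0$.

*3) The cost of Whittle's policy.* Let $\bar x$ be the mean of the background error fractions in Lemma 1. If $\bar x>\varepsilon$, that lemma gives a cost of at least $\varepsilon^5N^2/2$, which exceeds $1/\varepsilon$ for large $N$.

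Otherwise, a wrong background source is scheduled in a fraction $(1-2\varepsilon)(1-2\bar x)\ge1-4\varepsilon$ of the slots. Call a slot *clear* if all background monitors are correct in it. Clear slots have frequency at most $4\varepsilon$. Source $0$ is correct at least half of the time. Hence the event

$$
E_t=\{S_0(t)=0\text{ and none of the slots }t+1,\dots,t+n\text{ is clear}\}
$$

has frequency at least $1/2-4\varepsilon n\ge1/4$.

Given the state at time $t$ with $S_0(t)=0$, we have $S_0\le n$ up to time $t+n$. The background therefore evolves independently of the coins of source $0$ over that period. Conditionally on $E_t$, with probability $\varepsilon(1-\varepsilon)^n\ge\varepsilon/2$, the move coin of source $0$ succeeds in slot $t$ and its next $n$ return coins fail. An error of length at least $n$ then begins. Consequently, the average AoII of source $0$ is at least

$$
\frac14\cdot\frac\varepsilon2\cdot\frac{n^2}2=\Omega(1/\varepsilon).
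$$
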